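\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\overline{\Phi}{}}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An Elementary Proof of the Frobenius-Schur Theorem for Semisimple Quasi-Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
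\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mason and Ng on the central invariant $\nu_H$ and the Frobenius-Schur indicators of a semi-simple quasi-Hopf algebra $H$. Earlier proofs take the canonical pivotal structure from the theory of fusion categories, where it is obtained through the modularity of the Drinfeld center. We replace this input by the trace of a single idempotent, which is computed directly. The proof does not use the Drinfeld center, the theory of cointegrals or the Larson-Radford Theorem.
\end{abstract}

\section{Introduction}

The indicator of Frobenius and Schur was carried over to semi-simple Hopf algebras by Linchenko and Montgomery (\cite{LM00}). Let $\Lambda$ be the normalized integral of such an algebra, over an algebraically closed field of characteristic zero. They showed that an irreducible character takes one of the values $0,1,-1$ at $\Lambda_1\Lambda_2$, and that this value tells whether the module is self-dual and with which symmetry.

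Prompted by Bantay's indicator in conformal field theory (\cite{Ban97}), Mason and Ng (\cite{MN05}) found the corresponding element of a quasi-Hopf algebra $H$, namely
\begin{equation}
\nu_H=m\bigl(q_L\,\Delta(\Lambda)\,p_L\bigr).
\end{equation}
Here $m$ is multiplication, and the remaining notation is recalled in Section 2. Their results are as follows.

\begin{main}[\cite{MN05}]
Let $H$ be a finite-dimensional semi-simple quasi-Hopf algebra over a field $k$.
\begin{enumerate}
\item[\rm(a)] $\nu_H$ is central, and is unchanged by gauge transformations and by a change of antipode.
\item[\rm(b)] If $H$ is a Hopf algebra, then $\nu_H=\Lambda_1\Lambda_2$.
\item[\rm(c)] If $H$ is a twisted quantum double $D^\omega(G)$, then $\chi(\nu_H)$ is given by Bantay's formula \eqref{bantay}.
\item[\rm(d)] Let $k$ be algebraically closed of characteristic zero, $g$ the trace element of $H$, and $V$ a simple module with character $\chi$.
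\begin{enumerate}
\item[\rm(i)] $\chi(\nu_H)\in\{0,1,-1\}$, and $\chi(\nu_H)\neq0$ if, and only if, $V\cong V^\vee$.
\item[\rm(ii)] For $\kappa\in k^\times$, we have $\chi(\nu_H)=\kappa$ if, and only if, $V$ has a non-degenerate bilinear form such that, for all $h\in H$ and $x,y\in V$,
\[
\langle hx,y\rangle=\langle x,S(h)y\rangle,\qquad \langle x,y\rangle=\kappa\,\langle y,g^{-1}x\rangle .
\]
\item[\rm(iii)] $\Tr(S)=\sum_{\psi\in\Irr(H)}\psi(\nu_H)\,\psi(g^{-1})$.
\end{enumerate}
\end{enumerate}
\end{main}

Part (d) is stated as in \cite[Theorem 8.8]{MN05}. Its depth lies in the existence of a unit $g$ such that
\begin{equation}\label{key}
S^2(h)=g^{-1}hg,\qquad \chi\bigl(g^{-1}\beta S(\alpha)\bigr)=\chi(1)=\chi\bigl(gS(\beta)\alpha\bigr)
\end{equation}
for all $h\in H$ and $\chi\in\Irr(H)$. Either trace condition alone is only a normalization of $g$. The difficulty is to satisfy both.

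Mason and Ng take this fact from Etingof, Nikshych and Ostrik (\cite[Propositions 8.23, 8.24]{ENO05}). Schauenburg (\cite{Sch04}) gave a much shorter proof of (d)(i) and (ii), but it starts from the same two propositions. The later treatments \cite{NS08} and \cite{Shi12} also work with the pivotal structure that these provide. The propositions rest on the divisibility of the global dimension of a fusion category by its Frobenius-Perron dimension. That is proved with the $S$-matrix of the Drinfeld center, after one has shown that the center is semi-simple and modular and has computed both of its dimensions (cf.\ \cite[Chapter 9]{EGNO15}).

In the present paper we prove the whole theorem, including \eqref{key}, from the rigidity of the module category and linear algebra. The main step is Proposition \ref{p:mu}. On the object $L=\bigoplus X\ot X^\vee$, summed over the simple objects of a spherical double cover of the module category, we write down operators $\mu_Y$ which multiply according to the fusion rules. If $Y$ is simple and non-trivial, then $\mu_Y$ has trace zero, because its trace contains a morphism from $Y^\vee$ to the unit object. The regular object therefore gives an idempotent whose trace is the ratio of the two dimensions, and the divisibility follows. For a group algebra, the model is multiplication by a character on the space of functions on the group.

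Several ingredients are due to others. The double cover is the sphericalization of \cite{ENO05} (see also \cite{Shi15}). Direct proofs of its basic properties were given by Hagge and Hong (\cite{HH09}) and Bartlett (\cite{Bar16}), and Section 4 condenses these. The action of the Grothendieck ring on $L$ is known from work of Ostrik (\cite{Ost15}) and Shimizu (\cite{Shi17}), who obtain it, together with a class equation, by way of the center. Taking the trace of the regular idempotent imitates Larson and Radford (\cite{LR88}), and the closing argument with Galois conjugates is that of \cite{ENO05}. Lemma \ref{l:pq} is close to \cite[Section 2]{Sch04}. Writing the indicator as a trace against the flip is due to Kashina, Sommerh\"auser and Zhu (\cite{KSZ06}), and is also the basis of \cite{Sch04}. The simplification offered here is that the action on $L$ and its trace can be verified by hand, so that the center never has to be constructed.

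The paper is organized as follows. Section 2 fixes notation. In Section 3 we characterize $q_L\Delta(\Lambda)p_L$ by three linear equations and deduce (a)--(c). Sections 4 and 5 establish \eqref{key}, and Section 6 derives (d) from it by a matrix computation.

\section{Quasi-Hopf Algebras}

This section collects the standard facts that we need (cf.\ \cite{Dri90}, \cite{Kas95}). Throughout, $H=(H,\Delta,\e,\Phi,\alpha,\beta,S)$ is a finite-dimensional semi-simple quasi-Hopf algebra over $k$, with bijective antipode, and modules are finite-dimensional left modules. We omit summation signs in $\Delta(h)=h_1\ot h_2$, $\Phi=\Phi^1\ot\Phi^2\ot\Phi^3$ and $\Phi^{-1}=\bP^1\ot\bP^2\ot\bP^3$. Among the axioms are
\begin{equation}\label{axiom}
\Phi^1\beta S(\Phi^2)\alpha\Phi^3=1=S(\bP^1)\alpha\bP^2\beta S(\bP^3).
\end{equation}
The normalized integral $\Lambda$ is the central primitive idempotent belonging to $\e$. It projects every module onto its invariants.

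The modules form a rigid monoidal category. The left dual $V^\vee$, written ${}^*V$ in \cite{MN05}, is the dual space with $h$ acting as the transpose $S(h)^\top$. In terms of dual bases $\{v_i\}$ and $\{v^i\}$,
\[
\ev_V(\xi\ot v)=\xi(\alpha v),\qquad \coev_V(1)=\sum_i\beta v_i\ot v^i .
\]
The dual $f^\vee$ of a module map is its transpose. Rigidity gives bijections
\begin{equation}\label{adj}
\begin{aligned}
\Hom_H(V^\vee,W)&\to\Hom_H(k,V\ot W), & f&\mapsto(1\ot f)\,\coev_V,\\
\Hom_H(V,W^\vee)&\to\Hom_H(V\ot W,k), & f&\mapsto\ev_W\,(f\ot1).
\end{aligned}
\end{equation}
We use the following elements of $H\ot H$ (cf.\ \cite{HN99}):
\begin{align*}
q_L&=S(\bP^1)\alpha\bP^2\ot\bP^3, & q_R&=\Phi^1\ot S^{-1}(\alpha\Phi^3)\Phi^2,\\
p_L&=\Phi^2S^{-1}(\Phi^1\beta)\ot\Phi^3, & p_R&=\bP^1\ot\bP^2\beta S(\bP^3).
\end{align*}
Below, $q$ stands for either of $q_L,q_R$, and $p$ for either of $p_L,p_R$.

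Call $t\in V\ot W$ \emph{balanced} if $(1\ot h)t=(S(h)\ot1)t$ for all $h\in H$. A linear form $b$ on $V\ot W$ has \emph{adjoint $S$} if $b(hv\ot w)=b(v\ot S(h)w)$ for all $h,v,w$. Under the usual vector space identifications, the balanced tensors are the module maps $V^\vee\to W$, and the forms with adjoint $S$ are the module maps $V\to W^\vee$.

\begin{lem}\label{l:pq}
Let $V$ and $W$ be modules.
\begin{enumerate}
\item[\rm(i)] The map $t\mapsto(\beta\ot1)t$ is a bijection from the balanced tensors onto the invariants of $V\ot W$. Its inverse is multiplication by $q$.
\item[\rm(ii)] The map $b\mapsto b\circ(1\ot\alpha)$ is a bijection from the forms with adjoint $S$ onto $\Hom_H(V\ot W,k)$. Its inverse is composition with $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The two maps are the bijections \eqref{adj}, so we need only identify their inverses. If $t$ is balanced, then
\begin{align*}
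q_L(\beta\ot1)t&=\bigl(S(\bP^1)\alpha\bP^2\beta S(\bP^3)\ot1\bigr)t,\\
q_R(\beta\ot1)t&=\bigl(\Phi^1\beta S(\Phi^2)\alpha\Phi^3\ot1\bigr)t,
\end{align*}
and both equal $t$ by \eqref{axiom}. If $b$ has adjoint $S$, then
\begin{align*}
b\circ(1\ot\alpha)p_R&=b\circ\bigl(1\ot S(\bP^1)\alpha\bP^2\beta S(\bP^3)\bigr),\\
b\circ(1\ot\alpha)p_L&=b\circ\bigl(1\ot\Phi^1\beta S(\Phi^2)\alpha\Phi^3\bigr),
\end{align*}
and both equal $b$.
\end{proof}

\section{The Central Invariant and Bantay's Formula}

In this section the field $k$ is arbitrary. Parts (a)--(c) of the Main Theorem all follow from one uniqueness statement.

\begin{prop}\label{p:omega}
There is exactly one $\Omega\in H\ot H$ such that, for all $h\in H$,
\begin{gather}
(1\ot h)\Omega=(S(h)\ot1)\Omega,\qquad \Omega(h\ot1)=\Omega(1\ot S(h)),\label{om1}\\
(\beta\ot1)\,\Omega\,(1\ot\alpha)=\Delta(\Lambda).\label{om2}
\end{gather}
It equals $q\Delta(\Lambda)p$ for each of the four choices of $q$ and $p$.
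\end{prop}

\begin{proof}
Regard elements of $H\ot H$ as operators on $H\ot H$ by left multiplication. Since $\Lambda$ is a two-sided integral, $\Delta(\Lambda)$ is a sum of operators $z\mapsto c(z)u$ in which the tensor $u$ and the form $c$ are invariant. So $q\Delta(\Lambda)p$ is the sum of the operators $z\mapsto c(pz)\,qu$. By Lemma \ref{l:pq}, it satisfies \eqref{om1} and \eqref{om2}. Conversely, Lemma \ref{l:pq} and \eqref{om1} give $\Omega=q(\beta\ot1)\Omega(1\ot\alpha)p$, and this is $q\Delta(\Lambda)p$ by \eqref{om2}.
\end{proof}

A gauge transformation $F=F^1\ot F^2$, with inverse $\overline F{}^1\ot\overline F{}^2$, leaves the algebra $H$, as well as $\e$, $S$ and $\Lambda$, unchanged. It replaces $\Delta$, $\alpha$, $\beta$ by
\[
\Delta_F=F\Delta(\cdot)F^{-1},\qquad \alpha_F=S(\overline F{}^1)\alpha\overline F{}^2,\qquad \beta_F=F^1\beta S(F^2).
\]
Any other antipode for the same quasi-bialgebra has the form $(u\alpha,\ \beta u^{-1},\ uS(\cdot)u^{-1})$ for a unit $u$ (\cite[Proposition 1.1]{Dri90}).

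\begin{thm}\label{t:nu}
The element $\Omega$ is gauge invariant. The element $\nu_H=m(\Omega)$ is central, gauge invariant and independent of the antipode. Moreover,
\begin{equation}\label{nu}
\beta\alpha\,\nu_H=\Lambda_1\Lambda_2 .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{om1},
\[
(\beta_F\ot1)\Omega(1\ot\alpha_F)=F(\beta\ot1)\Omega(1\ot\alpha)F^{-1}=\Delta_F(\Lambda).
\]
So $\Omega$ satisfies the equations of Proposition \ref{p:omega} for the twisted algebra. Next, \eqref{om1} gives
\[
S(h)\nu_H=\Omega^1h\,\Omega^2=\nu_HS(h),
\]
so $\nu_H$ is central. Applying $m$ to \eqref{om2} now gives \eqref{nu}. Finally, for the antipode attached to $u$, the equations of Proposition \ref{p:omega} are solved by $(u\ot1)\Omega(1\ot u^{-1})$. Its image under $m$ is $u\nu_Hu^{-1}=\nu_H$.
\end{proof}

This proves (a), and (b) is the case $\alpha=\beta=1$ of \eqref{nu}.

For (c), let $G$ be a finite group whose order is invertible in $k$, and $\omega$ a normalized $3$-cocycle. The algebra $D^\omega(G)$ of \cite{DPR92} has a basis $e(x)\ot y$ with $x,y\in G$, and
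\begin{align*}
(e(x)\ot y)(e(x')\ot y')&=\delta_{x,\,yx'y^{-1}}\,\theta_x(y,y')\,e(x)\ot yy',\\
\Delta(e(x)\ot y)&=\sum_{x'x''=x}\gamma_y(x',x'')\,(e(x')\ot y)\ot(e(x'')\ot y).
\end{align*}
Here $\theta_x$ and $\gamma_y$ are the usual normalized $2$-cochains attached to $\omega$, and $\theta_1=1$. Also $\e(e(x)\ot y)=\delta_{x,1}$, $\alpha=1$ and $\beta=\sum_x\omega(x,x^{-1},x)\,e(x)\ot1$.

\begin{cor}
For every character $\chi$ of $H=D^\omega(G)$,
\begin{equation}\label{bantay}
\chi(\nu_H)=|G|^{-1}\sum_{y^{-1}xy=x^{-1}}\omega(x^{-1},x,x^{-1})\,\gamma_y(x,x^{-1})\,\theta_x(y,y)\,\chi(e(x)\ot y^2).
\end{equation}
\end{cor}

\begin{proof}
We have $\Lambda=|G|^{-1}\sum_ye(1)\ot y$, and hence
\[
\Lambda_1\Lambda_2=|G|^{-1}\sum_{y^{-1}xy=x^{-1}}\gamma_y(x,x^{-1})\,\theta_x(y,y)\,e(x)\ot y^2 .
\]
The cocycle identity at $(x,x^{-1},x,x^{-1})$ shows that $\beta^{-1}=\sum_x\omega(x^{-1},x,x^{-1})\,e(x)\ot1$. Now use \eqref{nu}.
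\end{proof}

\section{Spherical Pairs}

From here on, $k$ is algebraically closed of characteristic zero. In this section we construct the double cover $\D$ of the module category.

By Mac Lane's coherence theorem we may suppress associativity and unit constraints. We also suppress the canonical isomorphisms $(X\ot Y)^\vee\cong Y^\vee\ot X^\vee$. The formal rules for duals (cf.\ \cite[Section 2.10]{EGNO15}) then read
\begin{gather*}
\coev_{X\ot Y}=(1\ot\coev_Y\ot1)\,\coev_X,\qquad \ev_{X\ot Y}=\ev_Y\,(1\ot\ev_X\ot1),\\
(f\ot1)\,\coev_X=(1\ot f^\vee)\,\coev_Y,\qquad \ev_X\,(f^\vee\ot1)=\ev_Y\,(1\ot f)
\end{gather*}
for $f\colon X\to Y$, together with $(\ev_X)^\vee=\coev_{X^\vee}$ and $(\coev_X)^\vee=\ev_{X^\vee}$.

A \emph{pair} is a module $X$ together with a module isomorphism $a\colon X\to X^{\vee\vee}$. A \emph{morphism of pairs} $(X,a)\to(Y,b)$ is a module map $f$ with $f^{\vee\vee}a=bf$. Put
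\[
(X,a)\ot(Y,b)=(X\ot Y,\,a\ot b),\qquad (X,a)^\vee=(X^\vee,\,(a^{-1})^\vee),\qquad \one=(k,1).
\]
By the rules above, $\ev_X$ and $\coev_X$ are morphisms of pairs, so $(X,a)^\vee$ is a left dual of $(X,a)$. The map $a$ is itself a morphism of pairs $(X,a)\to(X,a)^{\vee\vee}$. Hence so are
\[
\ev'_X=\ev_{X^\vee}(a\ot1)\colon X\ot X^\vee\to\one,\qquad
\coev'_X=(1\ot a^{-1})\,\coev_{X^\vee}\colon\one\to X^\vee\ot X .
\]
We usually write $X$ for $(X,a)$. The right and left partial traces over $X$ are
\begin{align*}
r_X(f)&=(1\ot\ev'_X)(f\ot1)(1\ot\coev_X)\colon Y\to Z &&\text{for } f\colon Y\ot X\to Z\ot X,\\
\ell_X(f)&=(\ev_X\ot1)(1\ot f)(\coev'_X\ot1)\colon Y\to Z &&\text{for } f\colon X\ot Y\to X\ot Z .
\end{align*}
They are defined for all module maps $f$, and they send morphisms of pairs to morphisms of pairs. On $\End_H(X\ot Y)$ we have
\begin{equation}\label{fubini}
r_{X\ot Y}=r_Xr_Y,\qquad \ell_{X\ot Y}=\ell_Y\ell_X,\qquad \ell_Xr_Y=r_Y\ell_X .
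\end{equation}
The first two equations come from the rules for $\ev$ and $\coev$ of a tensor product. In the third, both sides send $f$ to $(\ev_X\ot\ev'_Y)(1\ot f\ot1)(\coev'_X\ot\coev_Y)$.

Concretely, $X^{\vee\vee}$ is the space $X$ with $h$ acting as $S^2(h)$, and $f^{\vee\vee}=f$. So $a$ is an invertible operator on $X$ with $ah=S^2(h)a$. Substituting the formulas for $\ev$ and $\coev$ gives, for $f\in\End_H(X)$,
\begin{equation}\label{concrete}
r_X(f)=\Tr\bigl(af\beta S(\alpha)\bigr),\qquad \ell_X(f)=\Tr\bigl(fa^{-1}S(\beta)\alpha\bigr).
\end{equation}

\begin{defn}
A pair $X$ is \emph{spherical} if $r_X(f)=\ell_X(f)$ for every \emph{module} endomorphism $f$ of $X$. We write $\D$ for the category of spherical pairs and morphisms of pairs.
\end{defn}

\begin{lem}\label{l:closed}
Tensor products and duals of spherical pairs are spherical. Moreover, $r_{X^\vee}(f^\vee)=\ell_X(f)$ for $f\in\End_H(X)$.
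\end{lem}

\begin{proof}
If $X$ and $Y$ are spherical, then by \eqref{fubini}
\[
r_{X\ot Y}=r_Xr_Y=\ell_Xr_Y=r_Y\ell_X=\ell_Y\ell_X=\ell_{X\ot Y}.
\]
For the dual, transposing in \eqref{concrete} gives
\begin{align*}
r_{X^\vee}(f^\vee)&=\Tr\bigl(S^2(\alpha)S(\beta)fa^{-1}\bigr)=\ell_X(f),\\
\ell_{X^\vee}(f^\vee)&=\Tr\bigl(S(\alpha)S^2(\beta)af\bigr)=r_X(f).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{l:j}
Every simple module $V$ underlies a pair $(V,j_V)$ with $r_V(1)=\ell_V(1)\ne0$.
\end{lem}

\begin{proof}
The maps $\coev_V$ and $\ev_V$ are non-zero. By semi-simplicity, the first has a left inverse and the second a right inverse. By \eqref{adj}, these inverses have the form $\ev_{V^\vee}(a\ot1)$ and $(1\ot a')\coev_{V^\vee}$, for non-zero module maps $a\colon V\to V^{\vee\vee}$ and $a'\colon V^{\vee\vee}\to V$. Since $V^{\vee\vee}$ is simple, $a$ is invertible and $a'$ is a non-zero multiple of $a^{-1}$. So $r_V(1)$ and $\ell_V(1)$ are non-zero for the pair $(V,a)$. Replacing $a$ by $ca$ multiplies them by $c$ and $c^{-1}$ respectively, and a suitable $c$ makes them equal.
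\end{proof}

Fix such a $j_V$ for each simple module $V$, up to isomorphism, and let $d_V$ be the common value of $r_V(1)$ and $\ell_V(1)$. Let $j\in H$ be the unit acting as $j_V$ on each $V$. Then $jh=S^2(h)j$ for all $h$, so $(X,j)$ is a pair for every module $X$.

\begin{lem}\label{l:ss}
The spherical pairs are the pairs $(X,j\sigma)$ with $\sigma\in\End_H(X)$ and $\sigma^2=1$. The category $\D$ is semi-simple. Its simple objects are the pairwise non-isomorphic pairs $(V,\pm j)$ with $V$ simple, and their endomorphisms are scalars.
\end{lem}

\begin{proof}
Every pair has the form $(X,j\sigma)$ for a module automorphism $\sigma$. By \eqref{concrete}, the two traces of this pair are
\[
r_X(f)=\vartheta(\sigma f),\qquad \ell_X(f)=\vartheta(f\sigma^{-1}),\qquad\text{where}\quad
\vartheta(f)=\sum_Vd_V\Tr\bigl(f|_{\Hom_H(V,X)}\bigr).
\]
Since no $d_V$ vanishes, $\vartheta$ is a non-degenerate trace on $\End_H(X)$. So the pair is spherical exactly when $\sigma=\sigma^{-1}$. A module map is a morphism of pairs exactly when it intertwines the involutions $\sigma$. Thus, as a linear category, $\D$ is the category of modules over $H\ot k[\mathbb Z/2]$.
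\end{proof}

For an endomorphism $f$ of $X$ in $\D$, write $\tr(f)=r_X(f)$, and put $d(X)=\tr(1_X)$. By \eqref{concrete}, $\tr(ff')=\tr(f'f)$ for $f\colon X\to Y$ and $f'\colon Y\to X$ in $\D$. So the trace of an endomorphism of a direct sum is the sum of the traces of its diagonal blocks, and the trace of an idempotent is $d$ of its image. By \eqref{fubini} and Lemma \ref{l:closed},
\begin{equation}\label{dprops}
d(X\oplus Y)=d(X)+d(Y),\qquad d(X\ot Y)=d(X)d(Y),\qquad d(X^\vee)=d(X).
\end{equation}
The vector space dimension $\dim X$ has the same three properties.

\section{Dimensions and the Trace Element}

We now show that $d(X)=\pm\dim X$ for the simple objects of $\D$, and deduce \eqref{key}. Until the end of the proof of Theorem \ref{t:dim}, all objects and morphisms lie in $\D$.

Let $I$ be a set of representatives of the simple objects, with $\one\in I$, and let $[Y:X]$ be the multiplicity of $X\in I$ in $Y$. Put
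\[
L=\bigoplus_{X\in I}X\ot X^\vee,\qquad\text{so that}\qquad d(L)=\sum_{X\in I}d(X)^2,
\]
and let $i_X\colon X\ot X^\vee\to L$ be the inclusions. For an arbitrary object $Y$, choose a direct sum decomposition $\iota_s\colon X_s\to Y$, $\pi_s\colon Y\to X_s$ with $X_s\in I$, and set
\[
i_Y=\sum_si_{X_s}(\pi_s\ot\iota_s^\vee)\colon Y\ot Y^\vee\to L .
\]
For every $f\colon Y\to Z$ we then have
\begin{equation}\label{dinat}
i_Z\,(f\ot1)=i_Y\,(1\ot f^\vee).
\end{equation}
Indeed, let $\iota'_t,\pi'_t$ be the decomposition of $Z$. Each $\pi'_tf\iota_s$ is a scalar $c_{ts}$ if the two simple objects agree, and is zero otherwise. Both sides of \eqref{dinat} equal $\sum c_{ts}\,i_{X_s}(\pi_s\ot(\iota'_t)^\vee)$, summed over the indices for which they agree. The case $f=1$ shows that $i_Y$ does not depend on the decomposition.

For any object $Y$, define $\mu_Y\colon L\to L$ on the summands $X\ot X^\vee$, $X\in I$, by
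\begin{equation}\label{mu}
\mu_Y\,i_X=i_{X\ot Y}\,(1_X\ot\coev_Y\ot1_{X^\vee}).
\end{equation}

\begin{prop}\label{p:mu}
For all objects $Y$ and $Z$,
\[
\text{\rm(i)}\ \ \mu_Y=\sum_{X\in I}[Y:X]\,\mu_X,\qquad
\text{\rm(ii)}\ \ \mu_Z\,\mu_Y=\mu_{Y\ot Z},\qquad
\text{\rm(iii)}\ \ \tr(\mu_Y)=[Y:\one]\,d(L).
\]
\end{prop}

\begin{proof}
(i) A decomposition of $Y$ gives $\coev_Y=\sum_s(\iota_s\ot\pi_s^\vee)\,\coev_{X_s}$. Insert this in \eqref{mu} and apply \eqref{dinat} to $1_X\ot\iota_s$. Since $\iota_s^\vee\pi_s^\vee=1$, the $s$-th term becomes $\mu_{X_s}i_X$.

(ii) Equation \eqref{mu} holds for every object $X$, simple or not. To see this, decompose $X$ and apply \eqref{dinat} to $\iota_s\ot1_Y$:
\[
\mu_Y\,i_X=\sum_si_{X_s\ot Y}\,(\pi_s\ot\coev_Y\ot\iota_s^\vee)
=\sum_si_{X\ot Y}\,(\iota_s\pi_s\ot\coev_Y\ot1).
\]
The last sum is the right side of \eqref{mu}, as $\sum_s\iota_s\pi_s=1$. Using \eqref{mu} twice, we get
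\[
\mu_Z\,\mu_Y\,i_X=i_{X\ot Y\ot Z}\,\bigl(1\ot(1\ot\coev_Z\ot1)\coev_Y\ot1\bigr)=\mu_{Y\ot Z}\,i_X .
\]

(iii) Clearly $\mu_\one=1_L$. By (i), it remains to show that $\tr(\mu_Y)=0$ for $Y\in I$, $Y\neq\one$. The diagonal block of $\mu_Y$ at $X\ot X^\vee$ is a sum of morphisms
\[
f=(\pi\ot\iota^\vee)(1_X\ot\coev_Y\ot1_{X^\vee}),\qquad \pi\colon X\ot Y\to X,\quad \iota\colon X\to X\ot Y .
\]
Here $\iota^\vee$ maps $Y^\vee\ot X^\vee$ to $X^\vee$, and the partial trace of $f$ over $X^\vee$ is
\[
r_{X^\vee}(f)=\bigl(\pi\ot r_{X^\vee}(\iota^\vee)\bigr)(1_X\ot\coev_Y).
\]
But $r_{X^\vee}(\iota^\vee)$ lies in $\Hom(Y^\vee,\one)\cong\Hom(\one,Y)=0$. Hence $\tr(f)=r_Xr_{X^\vee}(f)=0$.
\end{proof}

\begin{thm}\label{t:dim}
For every $X\in I$, we have $d(X)^2=(\dim X)^2$.
\end{thm}

\begin{proof}
Let $N_X$ be the matrix with entries $[X\ot Y:Z]$ for $Y,Z\in I$. By duality $[X\ot Y:Z]=[X^\vee\ot Z:Y]$, that is, $N_X^\top=N_{X^\vee}$. By \eqref{dprops}, the vectors $(d(Z))_{Z\in I}$ and $(\dim Z)_{Z\in I}$ are eigenvectors of $N_X^\top N_X$, with eigenvalues $d(X)^2$ and $(\dim X)^2$.

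The integer matrix $N_X^\top N_X$ is positive semi-definite. Conjugating it by $\mathrm{diag}(\dim Z)$ gives a non-negative matrix whose row sums are all $(\dim X)^2$. So its eigenvalues lie in $[0,(\dim X)^2]$. Consequently $d(X)$ is an algebraic integer, and
\begin{equation}\label{bound}
0\le\rho\bigl(d(X)^2\bigr)\le(\dim X)^2
\end{equation}
for every complex embedding $\rho$ of the number field $K=\mathbb Q(d(Z):Z\in I)$.

Now let $R=\bigoplus_{Y\in I}Y^{\oplus\dim Y}$ and $n=\dim R=\sum_{Y\in I}(\dim Y)^2$. For any object $W$ and any $Z\in I$,
\[
[W\ot R:Z]=\sum_{Y\in I}\dim Y\,[W^\vee\ot Z:Y]=\dim W\dim Z .
\]
Thus $R\ot R\cong R^{\oplus n}$. By Proposition \ref{p:mu}, $\mu_R/n$ is an idempotent, and since $[R:\one]=1$ its trace is
\[
x=\frac{d(L)}{n}=\frac{\sum_{X\in I}d(X)^2}{\sum_{X\in I}(\dim X)^2}.
\]
Being $d$ of the image of this idempotent, $x$ is an algebraic integer.

By \eqref{bound} and $d(\one)=1$, we have $0<\rho(x)\le1$ for every $\rho$. The product of the $\rho(x)$ is the norm of $x$, a rational integer. So each $\rho(x)$ equals $1$, and the upper bound in \eqref{bound} is attained for every $X$.
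\end{proof}

In \cite{MN05}, the \emph{trace element} is defined as the element $g$ such that $\lambda(xg)=\chi_{reg}(x)$ for all $x\in H$. Here $\chi_{reg}$ is the regular character, and $\lambda(x)$ is the trace of the operator $h\mapsto xS^2(h)S(\beta)\alpha$ on $H$.

\begin{cor}\label{c:g}
The trace element exists and is unique. It is a unit, and it satisfies \eqref{key}.
\end{cor}

\begin{proof}
By Theorem \ref{t:dim}, $d_V=\pm\dim V$. Changing the sign of $j_V$ where necessary, we may assume that $d_V=\dim V$ for all $V$. By \eqref{concrete}, $g=j^{-1}$ then satisfies \eqref{key}. Moreover $\lambda(xg)$ is the trace of $h\mapsto xh\,gS(\beta)\alpha$. Computing it on each matrix block of $H$ gives
\[
\lambda(xg)=\sum_{\chi\in\Irr(H)}\chi(x)\,\chi\bigl(gS(\beta)\alpha\bigr)=\chi_{reg}(x).
\]
Uniqueness holds because $\lambda(xy)=\chi_{reg}(xyg^{-1})$ is a non-degenerate form.
\end{proof}

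\section{Indicators and Bilinear Forms}

We can now complete the proof of the Main Theorem. The idea is to evaluate one trace in two ways, corresponding to the two trace conditions in \eqref{key}.

\begin{thm}
Part {\rm(d)} of the Main Theorem holds.
\end{thm}

\begin{proof}
Let $\tau$ be the flip of $V\ot V$. Since $\Tr((u\ot v)\tau)=\Tr(uv)$ for operators $u,v$ on $V$,
\[
\chi(\nu_H)=\Tr(\Omega\tau\,|\,V\ot V).
\]
By \eqref{om1}, the image of $\Omega$ consists of balanced tensors. If $V\not\cong V^\vee$, then $V\ot V$ has no non-zero balanced tensor and no non-zero form with adjoint $S$. In particular $\chi(\nu_H)=0$, and (i) and (ii) hold in this case.

Suppose that $V\cong V^\vee$. The balanced tensors and the forms with adjoint $S$ now each make up a line. Choose a basis of $V$, and let $\langle x,y\rangle=x^\top By$ be any non-zero form with adjoint $S$. Then $B$ is invertible, and on $V$ we have
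\begin{equation}\label{SB}
S(h)=B^{-1}h^\top B .
\end{equation}
Put $A=B^{-1}B^\top$. By \eqref{SB}, $S^2(h)=AhA^{-1}$ on $V$. Comparing with \eqref{key}, we see that $A=\kappa g^{-1}$ on $V$ for some $\kappa\in k^\times$. Therefore
\[
\langle x,y\rangle=\langle y,Ax\rangle=\kappa\,\langle y,g^{-1}x\rangle ,
\]
and this equation determines $\kappa$. For (i) and (ii), it remains to prove that $\chi(\nu_H)=\kappa=\kappa^{-1}$.

Identify $x\ot y$ with the matrix $xy^\top$. Then $u\ot v$ acts by $M\mapsto uMv^\top$, the flip is transposition, and our form is $M\mapsto\Tr(B^\top M)$. By \eqref{SB}, $B^{-1}$ is a balanced tensor. So the two equations \eqref{om1} force
\[
\Omega(M)=c\,\Tr(B^\top M)\,B^{-1}
\]
for a scalar $c$, and hence
\[
\chi(\nu_H)=\Tr(\Omega\tau)=c\,\Tr\bigl(B^\top(B^{-1})^\top\bigr)=c\dim V .
\]
By Lemma \ref{l:pq}, the projection $\Delta(\Lambda)$ has rank one on $V\ot V$. Taking traces in \eqref{om2} gives
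\[
1=c\,\Tr(B^\top\beta B^{-1}\alpha^\top).
\]
We evaluate the last trace by \eqref{SB} and \eqref{key}, first as it stands and then after transposing:
\begin{align*}
\Tr(B^\top\beta B^{-1}\alpha^\top)&=\Tr\bigl(A\beta S(\alpha)\bigr)=\kappa\dim V,\\
\Tr\bigl(\alpha(B^\top)^{-1}\beta^\top B\bigr)&=\Tr\bigl(A^{-1}S(\beta)\alpha\bigr)=\kappa^{-1}\dim V .
\end{align*}
Thus $1=\kappa\,\chi(\nu_H)=\kappa^{-1}\chi(\nu_H)$, which proves (i) and (ii).

For (iii), note that $S$ maps the matrix block of $V^\vee$ in $H$ onto that of $V$. So only the self-dual blocks contribute to $\Tr(S)$. On such a block $S$ is given by \eqref{SB}, and its trace in the basis of matrix units is
\[
\sum_{s,t}(B^{-1})_{st}B_{st}=\Tr(A)=\chi(\nu_H)\,\chi(g^{-1}).
\]
The other blocks have indicator zero, and (iii) follows.
\end{proof}

\begin{remark}
The canonical pivotal structure was not used above, but it can be read off. With the signs chosen in Corollary \ref{c:g}, $d(X,j\sigma)=\Tr(\sigma)$, which equals $\dim X$ only when $\sigma=1$. The condition $d=\dim$ passes to tensor products and duals by \eqref{dprops}. So $j=g^{-1}$ defines an isomorphism of tensor functors from the identity to the double dual, and $S(g)=g^{-1}$. This recovers \cite[Theorems 7.1, 7.2]{MN05}.

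If $H$ is a Hopf algebra, it follows that $g$ is group-like, hence of finite order. Then $\chi(g)=\chi(1)$ for all $\chi$ forces $g=1$. We thus obtain the Larson-Radford Theorem $S^2=\mathrm{id}$, and (d) becomes the theorem of Linchenko and Montgomery in characteristic zero.
\end{remark}

\begin{remark}
For $D^\omega(G)$ one has $\alpha=1$, $S(\beta)=\beta^{-1}$ and $S^2(h)=\beta^{-1}h\beta$ (cf.\ \cite{AC92}). So $\lambda(x\beta)=\chi_{reg}(x)$, and the trace element is $\beta$. By Lemma \ref{l:pq}(ii), the forms occurring in (d)(ii) are in this case the invariant ones.
\end{remark}

\end{document}
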